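\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\e}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
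\title[The noncommutative multi-frequency maximal inequality]
{The noncommutative multi-frequency maximal inequality and almost uniform convergence along polynomials and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z^d$ act by trace-preserving automorphisms on a semifinite von Neumann algebra $\N$. Let $\Pi_k$ be the spectral projection of the action onto the $2^{-k}$-neighbourhood of an arbitrary set of $K$ frequencies. We prove that
\[
 \|(\Pi_kx)_{k\ge0}\|_{L_2(\N;\ell_\infty)}\le C_d\log(2K)\,\|x\|_2,
\]
together with a one-sided inequality of weak type $(2,2)$. This is the noncommutative form of Bourgain's multi-frequency maximal inequality, a problem left open by Hong, Li, Ricard and Wang.

The scalar proof uses pointwise entropy and chaining. We replace these by a decomposition of martingales, obtained by duality, and the operator-valued Sobolev argument of Hong and Wang. As an application, the ergodic averages along the values of an integer polynomial at the integers, or at the primes, converge almost uniformly, and not only bilaterally, for every $x\in L_2(\N)$.
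\end{abstract}

\maketitle

\section{Introduction}

Bourgain's proof of the pointwise ergodic theorem along polynomials rests on a maximal inequality for many frequencies at once. If $\Lambda\subset\R$ has $K\ge2$ points and $R_k$ is its $2^{-k}$-neighbourhood, then \cite[Lemma~4.1]{Bo}
\begin{equation}\label{eq:bourgain}
 \Big\|\sup_k\big|\mathcal F^{-1}(\1_{R_k}\widehat f\,)\big|\Big\|_{L_2(\R)}
 \le C(\log K)^2\|f\|_{L_2(\R)}.
\end{equation}
No arithmetic assumption is made on $\Lambda$, and this has made \eqref{eq:bourgain} and its variants useful well beyond their original purpose; see \cite{DLTT,NOT}.

Noncommutative versions of Bourgain's ergodic theorems have appeared only recently. Chen, Hong and Wang \cite{CHW} proved a maximal inequality along powers for $p>(1+\sqrt5)/2$. Hong and Wang \cite{HW} treated the primes for all $1<p<\infty$ and found a way to prove bilateral almost uniform convergence. Hong, Li, Ricard and Wang \cite{HLRW} then treated all integer polynomials. These papers avoid \eqref{eq:bourgain} by means of a sampling principle, which requires rational frequencies grouped according to common denominators. In the introduction of \cite{HLRW}, a noncommutative analogue of \eqref{eq:bourgain} is singled out as a difficult open problem. The obstacle is that Bourgain attaches a curve in $\mathbb C^K$ to each \emph{point}, covers it by balls and applies a chaining argument. Neither the points nor the coverings make sense for operators.

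In this paper we solve that problem. Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $(\gamma^u)_{u\in\Z^d}$ be an action by trace-preserving automorphisms. The action is unitary on $L_2(\N)$, so every bounded Borel function $m$ on $\T^d$ defines an operator $m(\gamma)$ there. For a nonempty finite set $\Lambda\subset\T^d$, put
\[
 \Pi_k=\Pi_k^\Lambda:=\1_{\{\xi:\ \dist(\xi,\Lambda)\le2^{-k}\}}(\gamma),\qquad k\ge0.
\]
The remaining notation is recalled in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
There is a constant $C_d$, depending only on $d$, such that for every set $\Lambda\subset\T^d$ of $K$ points and every $x\in L_2(\N)$,
\begin{equation}\label{eq:main}
 \|(\Pi_kx)_{k\ge0}\|_{L_2(\N;\ell_\infty)}\le C_d\log(2K)\,\|x\|_2.
\end{equation}
Moreover, for every $\lambda>0$ there is a projection $e\in\N$ such that
\begin{equation}\label{eq:mainweak}
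 \sup_{k\ge0}\|(\Pi_kx)e\|_\infty\le\lambda
 \qquad\text{and}\qquad
 \tau(1-e)\le\Big(\frac{C_d\log(2K)\,\|x\|_2}{\lambda}\Big)^2.
\end{equation}
\end{theorem}

For translations we obtain the exact counterpart of \eqref{eq:bourgain}.

\begin{corollary}\label{cor:euclid}
Let $\M$ be a semifinite von Neumann algebra and $\A=L_\infty(\R^d)\bar\otimes\M$. Let $R_k$ be the $2^{-k}$-neighbourhood of a set of $K$ points of $\R^d$. Then
\[
 \big\|\big(\mathcal F^{-1}(\1_{R_k}\widehat f\,)\big)_{k\in\Z}\big\|_{L_2(\A;\ell_\infty)}
 \le C_d\log(2K)\,\|f\|_{L_2(\A)}.
\]
\end{corollary}

These bounds have one logarithm fewer than \eqref{eq:bourgain}. The saving comes from using a jump inequality at the exponent $2$ in place of $r$-variations with $r>2$; we make no claim of priority for it in the scalar case. Bourgain, Kostyukovsky and Olevskii \cite{BKO} showed that some growth in $K$ is necessary even for scalars. We do not determine the optimal power of the logarithm.

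The one-sided estimate \eqref{eq:mainweak} leads to almost uniform (a.u.) convergence in the sense of Lance \cite{La}. This is stronger than the bilateral convergence obtained in \cite{HW,HLRW}.

\begin{theorem}\label{thm:au}
Let $\gamma$ be a trace-preserving automorphism of $\N$, let $P\in\Z[t]$ be nonconstant, and let $S$ be the set of positive integers or the set of primes. Put $S_N=S\cap[1,N]$ and
\[
 A_Nx:=\frac1{|S_N|}\sum_{n\in S_N}\gamma^{P(n)}(x),\qquad N\ge2.
\]
For every $x\in L_2(\N)$ and $\lambda>0$ there is a projection $e\in\N$ such that
\[
 \sup_N\|(A_Nx)e\|_\infty\le\lambda
 \qquad\text{and}\qquad
 \tau(1-e)\le C_P\lambda^{-2}\|x\|_2^2.
\]
Moreover, if $2\le p<\infty$ and $x\in L_p(\N)$, then $A_Nx$ converges a.u.\ to an element of $L_p(\N)$.
\end{theorem}

The main point here is the endpoint $p=2$. For $p>2$, one-sided bounds follow from a maximal inequality on $L_{p/2}$ through Kadison's inequality $|A_Nx|^2\le A_N(|x|^2)$. At $p=2$ this route would need a weak type $(1,1)$ inequality, which is false along the squares \cite{BM} and along the primes \cite{LaV}. For $p<2$, Hong and Ricard \cite{HR} showed that a.u.\ convergence can fail already for martingales and for ordinary ergodic averages.

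Our starting point is the way in which Hong and Wang \cite{HW} dispense with points, and we borrow two ideas from them. The first is their operator-valued Sobolev inequality \cite[Lemma~4.5]{HW}. It produces a common majorant of the operators $F(s)^*F(s)$ by integrating the derivative, so no maximizing parameter has to be chosen. The second is that individual convergence follows once the tails of a sequence tend to zero in a maximal norm \cite[Section~4.1]{HW}.

In \cite{HW} the Sobolev inequality is applied at one frequency. We show that it can replace the whole chaining argument. The $K$ frequency components of $x$ are placed in a row, whose averages form a martingale. We split this martingale into pieces of operator norm about $\sigma$ and of total length about $\sigma^{-1}$ in $L_1$, with $\sigma$ running through a geometric progression. For scalars such splittings are made with stopping times, as in Pisier and Xu \cite{PX88}; we obtain them from the Hahn--Banach theorem. The Sobolev argument and Bessel's inequality then bound each piece independently of $\sigma$ and $K$. At a given level only $O(\log 2K)$ pieces matter, and this gives \eqref{eq:mainweak}.

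The strong inequality needs one more step, because Marcinkiewicz interpolation fails for noncommutative maximal norms of nonpositive maps \cite{CR}. We take a geometric mean of the majorant just obtained and a crude majorant coming from positive averages. The resulting majorants of different spectral layers of $x$ are almost orthogonal.

Section~\ref{sec:pre} collects facts on maximal norms, majorants and exponential sums. Theorem~\ref{thm:main} and Corollary~\ref{cor:euclid} are proved in Section~\ref{sec:main}. Section~\ref{sec:criterion} gives a criterion for a.u.\ convergence in which the centres of the major arcs are arbitrary. Section~\ref{sec:arith} applies it to prove Theorem~\ref{thm:au}.

\medskip
\noindent\textbf{Notation.}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, unless stated otherwise. We put $\e(t)=e^{2\pi it}$. Distances in $\R^d$ and $\T^d$ are taken in the supremum metric, and $|\xi|$ is the distance from $\xi$ to $0$. For self-adjoint operators, $\pm x\le a$ means $-a\le x\le a$.

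\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative maximal norms}

Let $(\M,\tau)$ be a semifinite von Neumann algebra; see \cite{PX03} for the spaces $L_p(\M)$. We use without comment the operator monotonicity of $t^\alpha$ for $0<\alpha\le1$ and the operator convexity of $x\mapsto x^*x$.

All families below are finite or countable. The norm of $x=(x_k)$ in $L_p(\M;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_k\|y_k\|_\infty\|b\|_{2p}$ over the factorizations $x_k=ay_kb$. It is the supremum of the norms of the finite subfamilies, and it equals the norm of $x^*=(x_k^*)$. For self-adjoint families it is
\[
 \inf\{\|a\|_p:\ \pm x_k\le a\text{ for all }k\}.
\]
These facts are in \cite[Section~2]{JX}.

\subsection{One-sided norms and almost uniform convergence}

A sequence $(x_k)$ converges \emph{almost uniformly} to $y$ if for every $\eps>0$ there is a projection $e$ with $\tau(1-e)\le\eps$ and $\|(x_k-y)e\|_\infty\to0$. For $2\le p<\infty$ put
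\[
 \|x\|_{p,c}:=\inf\{\|b\|_{p/2}^{1/2}:\ x_k^*x_k\le b\text{ for all }k\}.
\]
Let $\|x\|_w$ be the infimum of the constants $C$ such that, for each $\lambda>0$, some projection $e$ satisfies $\tau(1-e)\le C^2\lambda^{-2}$ and $\sup_k\|x_ke\|_\infty\le\lambda$. To treat \eqref{eq:main} and \eqref{eq:mainweak} together, we write
\[
 \|x\|_\sharp:=\|x\|_{L_2(\M;\ell_\infty)}+\|x\|_w.
\]
None of these quantities changes when terms of the family are repeated.

\begin{lemma}\label{lem:basic}
Let $2\le p<\infty$, and let $x$ and $x^s$ be families in $L_2(\M)$.
\begin{enumerate}
\item $\|\sum_sx^s\|_{p,c}\le\sum_s\|x^s\|_{p,c}$, and $\|x\|_{p,c}\le\|x\|_{2,c}^{2/p}\sup_k\|x_k\|_\infty^{1-2/p}$.
\item $\|x\|_{L_p(\M;\ell_\infty)}\lesssim\|x\|_{p,c}+\|x^*\|_{p,c}$, and $\|x\|_w\le\|x\|_{2,c}$.
\item $\|\sum_sx^s\|_\sharp^{2/3}\lesssim\sum_s\|x^s\|_\sharp^{2/3}$.
\item If the index set is partitioned into sets $I_m$, then $\|x\|_\sharp^2\lesssim\sum_m\|(x_k)_{k\in I_m}\|_\sharp^2$. In particular, $\|x\|_\sharp^2\lesssim\sum_k\|x_k\|_2^2$.
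\item $\|x\|_\sharp\lesssim\sup_{I\text{ finite}}\|(x_k)_{k\in I}\|_\sharp$.
\item If $\|(x_k)_{k\ge n}\|_w\to0$ as $n\to\infty$, then $x_k\to0$ a.u.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t_s>0$ we have $|\sum_sx_k^s|^2\le(\sum_st_s)\sum_st_s^{-1}|x_k^s|^2$; take $t_s$ close to $\|x^s\|_{p,c}$. If $\|x_k\|_\infty\le\mu$ and $x_k^*x_k\le b$, then $x_k^*x_k\le\mu^{2-4/p}b^{2/p}$.

(ii) Since $(\Re x_k)^2+(\Im x_k)^2=\frac12(x_k^*x_k+x_kx_k^*)$, a common majorant $b$ of the right side gives $\pm\Re x_k\le b^{1/2}$ and $\pm\Im x_k\le b^{1/2}$. For the second inequality, take $e=\1_{[0,\lambda^2]}(b)$, where $x_k^*x_k\le b$.

(iii) Only $\|\cdot\|_w$ needs comment. If $C_s$ is admissible for $x^s$, use the level $\lambda C_s^{2/3}/\sum_{s'}C_{s'}^{2/3}$ for $x^s$ and intersect the projections.

(iv) For $\|\cdot\|_w$, intersect the projections. For the other norm, pass to real and imaginary parts. If $a_m$ is a majorant on $I_m$, then $(\sum_ma_m^2)^{1/2}$ is a majorant of the whole family.

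(v) Again only $\|\cdot\|_w$ needs comment. Suppose that $\tau(1-e_n)\le\eps$ and $x_ke_nx_k^*\le\lambda^2$ for the first $n$ indices $k$. A weak$^*$ cluster point $h$ of $(e_n)$ satisfies $\tau(1-h)\le\eps$ and $x_khx_k^*\le\lambda^2$ for all $k$. Then $e=\1_{[1/2,1]}(h)$ satisfies $\tau(1-e)\le2\eps$ and $\|x_ke\|_\infty\le\sqrt2\lambda$.

(vi) Choose $n_i$ and $e_i$ with $\tau(1-e_i)\le2^{-i}\eps$ and $\sup_{k\ge n_i}\|x_ke_i\|_\infty\le2^{-i}$. Put $e=\bigwedge_{i\ge1}e_i$.
\end{proof}

\subsection{Three ways of producing majorants}

The first lemma is a discrete form of the argument in \cite[Lemma~4.5]{HW}. We do not apply H\"older's inequality to its right side yet, since the way this is done will matter.

\begin{lemma}\label{lem:sobolev}
Let $F_0,\dots,F_m\in L_2(\M)$ and $F_{-1}=0$. Then
\[
 \|(F_k)\|_{2,c}^2\le\sum_{k=0}^m\|(F_k+F_{k-1})^*(F_k-F_{k-1})\|_1.
\]
\end{lemma}

\begin{proof}
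The real part $v_k$ of $(F_k+F_{k-1})^*(F_k-F_{k-1})$ is $F_k^*F_k-F_{k-1}^*F_{k-1}$. Hence $F_l^*F_l\le\sum_k|v_k|$ for every $l$.
\end{proof}

The second is the Rademacher--Menshov inequality, studied in the noncommutative setting by Defant and Junge \cite{DJ}.

\begin{lemma}\label{lem:RM}
If $Q_1\ge\dots\ge Q_J$ are orthogonal projections on the Hilbert space $L_2(\M)$, then $\|(Q_mx)_m\|_\sharp\lesssim\log(2J)\|x\|_2$.
\end{lemma}

\begin{proof}
Read backwards, the $Q_mx$ are the partial sums of $J$ orthogonal vectors. Each partial sum is a sum of dyadic block sums, with at most one block of each length. The block sums of a given length are orthogonal. Hence their family, and the family of their adjoints, have $\|\cdot\|_{2,c}$ norm at most $\|x\|_2$. There are $O(\log 2J)$ lengths, so Lemma~\ref{lem:basic}(i) and (ii) finish the proof.
\end{proof}

The third uses the weighted geometric mean of Kubo and Ando \cite{KA}. What matters is that the new majorant does not depend on the exponents.

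\begin{lemma}\label{lem:mean}
Let $a,g$ be positive measurable operators and let $0<\vartheta<1$. There is a positive operator $a'$ with the following properties.
\begin{enumerate}
\item If $\pm X\le a$ and $\pm X\le g$, then $\pm X\le a'$.
\item If $1\le p,s<\infty$ and $\frac1r=\frac{1-\vartheta}p+\frac\vartheta s$, then $\|a'\|_r\le\|a\|_p^{1-\vartheta}\|g\|_s^\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=a+g$. After reducing the algebra, we may assume that $c$ has support $1$. Then $a=c^{1/2}tc^{1/2}$ and $g=c^{1/2}(1-t)c^{1/2}$ for some $0\le t\le1$. Define
\[
 a':=c^{1/2}t^{1-\vartheta}(1-t)^\vartheta c^{1/2}.
\]
In (i), we have $X=c^{1/2}uc^{1/2}$ with $\pm u\le t$ and $\pm u\le1-t$. Let
\[
 \omega(\zeta)=(t+\eps)^{(1-\zeta)/2}(1-t+\eps)^{\zeta/2}.
\]
Then $\|\omega(\zeta)^{-1}u\,\omega(\zeta)^{-1}\|_\infty\le1$ on the lines $\Re\zeta=0$ and $\Re\zeta=1$. The three lines lemma gives $\pm u\le\omega(\vartheta)^2$. Now let $\eps\to0$.

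For (ii), assume that the right side is finite, and consider
\[
 G(\zeta)=\1_{[\eps,1-\eps]}(t)\,t^{(1-\zeta)/2}(1-t)^{\zeta/2}c^{1/2}.
\]
Since $c^{1/2}=tc^{1/2}+(1-t)c^{1/2}\in L_{2p}+L_{2s}$, this function is bounded and analytic on the strip with values in $L_{2p}+L_{2s}$. It satisfies $G^*G\le a$ on $\Re\zeta=0$ and $G^*G\le g$ on $\Re\zeta=1$. Complex interpolation gives $\|G(\vartheta)\|_{2r}^2\le\|a\|_p^{1-\vartheta}\|g\|_s^\vartheta$. Finally, $G(\vartheta)^*G(\vartheta)$ increases to $a'$ as $\eps\to0$.
\end{proof}

\subsection{Averages over cubes}

Put
\[
 M_k:=2^{-kd}\sum_{u\in\Z^d,\ |u|<2^k}\gamma^u,\qquad\text{so that}\qquad\|M_kx\|_\infty\le2^d\|x\|_\infty.
\]
We use the maximal ergodic inequalities of Yeadon \cite{Ye} and Junge and Xu \cite{JX} when $d=1$, and of Hong, Liao and Wang \cite{HLW} in general, in the following form. If $y\in L_1(\N)_+$ and $\lambda>0$, there is a projection $q$ with
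\begin{equation}\label{eq:yeadon}
 \tau(1-q)\lesssim\lambda^{-1}\|y\|_1\qquad\text{and}\qquad q(M_ky)q\le\lambda\quad\text{for all }k.
\end{equation}
If $y\in L_{4/3}(\N)_+$, there is a positive $g$ with
\begin{equation}\label{eq:JX}
 \|g\|_{4/3}\lesssim\|y\|_{4/3}\qquad\text{and}\qquad M_ky\le g\quad\text{for all }k.
\end{equation}

\subsection{Exponential sums}\label{subsec:sums}

This subsection is needed only in Section~\ref{sec:arith}. Let $P$ and $S$ be as in Theorem~\ref{thm:au}, let $\nu=\deg P$, and put
\[
 m_N(\xi):=\frac1{|S_N|}\sum_{n\in S_N}\e(\xi P(n)).
\]
For a reduced fraction $a/q$, let $G(a/q)$ be the mean of $\e(aP(r)/q)$ over all residues $r$ modulo $q$ if $S$ is the set of positive integers, and over the invertible residues if $S$ is the set of primes. Let $w(t)=1$ in the first case and $w(t)=1/\log t$ in the second. For $N\ge3$ put
\[
 I_N(\eta):=\Big(\int_2^Nw(t)\,dt\Big)^{-1}\int_2^N\e(\eta P(t))\,w(t)\,dt.
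\]

\begin{lemma}\label{lem:circle}
There are $\delta>0$ and $B_0$ such that the following hold for $B\ge B_0$, $N\ge3$ and $Q=(\log N)^B$, with constants depending on $P$ and $B$.
\begin{enumerate}
\item $|G(a/q)|\lesssim q^{-\delta}$.
\item If $q\le Q$ and $|\eta|\le QN^{-\nu}$, then $m_N(a/q+\eta)=G(a/q)I_N(\eta)+O((\log N)^{-3})$.
\item If $\xi$ is not of the form $a/q+\eta$ as in \textup{(ii)}, then $|m_N(\xi)|\lesssim(\log N)^{-3}$.
\item $|I_N(\eta)-1|\lesssim N^\nu|\eta|$ and $|I_N(\eta)|\lesssim(N^\nu|\eta|)^{-1/\nu}+(\log N)^{-3}$.
\end{enumerate}
\end{lemma}

These are the classical inputs of the circle method; compare \cite{Bo,Nair}. Part (i) is Hua's bound for complete sums \cite[Chapter~I]{Hua}, combined with M\"obius inversion for the invertible residues. Part (ii) follows by splitting into residue classes and summing by parts, with the Siegel--Walfisz theorem in the case of the primes. Part (iii) is Weyl's inequality in the form \cite[Proposition~4.3]{GT} for the integers. For the primes it is the Vinogradov--Hua estimate \cite[Theorem~10]{Hua}, applied after Dirichlet approximation of the leading coefficient of $\xi P$. The first bound in (iv) is immediate. The second is van der Corput's lemma on $[\sqrt N,N]$, where $w$ is monotone and comparable to $w(N)$.

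\section{The multi-frequency maximal inequality}\label{sec:main}

Throughout this section $L:=\log_2(2K)$. The Fej\'er symbol
\[
 \phi_k(\xi):=\Big|2^{-kd}\sum_{t\in\{0,\dots,2^k-1\}^d}\e(t\cdot\xi)\Big|^2
\]
satisfies
\begin{equation}\label{eq:fejer}
 0\le1-\phi_k(\xi)\lesssim2^k|\xi|\qquad\text{and}\qquad\phi_k(\xi)\le(2^{k+1}|\xi|)^{-2}.
\end{equation}
For a finite set $\Theta\subset\T^d$, put
\[
 \phi_k^\Theta(\xi):=\sum_{\theta\in\Theta}\phi_k(\xi-\theta)\qquad\text{and}\qquad T_k:=\phi_k^\Theta(\gamma).
\]
The heart of the proof is the following estimate for separated frequencies.

\begin{proposition}\label{prop:separated}
Let $0\le k_0\le k_1$. Suppose that $\Theta$ has at most $K$ points and that their mutual distances exceed $K2^{-k_0}$. Then, for every $x\in L_2(\N)$,
\[
 \|(T_kx)_{k_0\le k\le k_1}\|_\sharp\lesssim L\|x\|_2.
\]
\end{proposition}

We first deduce the main theorem from it. As in the scalar case, this reduction is a Rademacher--Menshov argument.

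\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(v), it suffices to bound $\|(\Pi_kx)_{0\le k\le n}\|_\sharp$ independently of $n$. Call $k$ \emph{critical} if the distance between some two points of $\Lambda$ lies in $(2^{-k-1},K2^{-k}]$. There are at most $K^2(L+1)$ critical integers.

Let $[k_0,k_1]$ be an interval of noncritical integers. Then no distance between points of $\Lambda$ lies in $(2^{-k_1-1},K2^{-k_0}]$. Choose a maximal set $\Theta\subset\Lambda$ whose mutual distances exceed $K2^{-k_0}$. Every point of $\Lambda$ is within $K2^{-k_0}$ of $\Theta$, and therefore within $2^{-k_1-1}$ of $\Theta$.

Fix $\xi\in\T^d$, put $r=\dist(\xi,\Theta)$, and let $k_0\le k\le k_1$. The conditions $r\le2^{-k}$ and $\dist(\xi,\Lambda)\le2^{-k}$ are equivalent unless $1<2^kr\le3/2$. Apart from one nearest point, all points of $\Theta$ are at distance more than $K2^{-k_0-1}$ from $\xi$. Thus \eqref{eq:fejer} gives
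\[
 \big|\phi_k^\Theta(\xi)-\1_{\{\dist(\xi,\Lambda)\le2^{-k}\}}\big|
 \lesssim\min\{2^kr,(2^kr)^{-1}\}+4^{k_0-k}.
\]
The right side is square summable over $k\ge k_0$, uniformly in $\xi$. By the spectral theorem, $\sum_{k=k_0}^{k_1}\|(\Pi_k-T_k)y\|_2^2\lesssim\|y\|_2^2$ for every $y\in L_2(\N)$. Proposition~\ref{prop:separated} and Lemma~\ref{lem:basic}(iii) and (iv) now yield
\begin{equation}\label{eq:block}
 \|(\Pi_ky)_{k_0\le k\le k_1}\|_\sharp\lesssim L\|y\|_2.
\end{equation}
This inequality also holds, trivially, when the interval is a single critical integer.

Partition $\{0,\dots,n\}$ into $J\le2K^2(L+1)+1$ consecutive intervals $[n_m,n_{m+1})$ of these two types. The vectors $x_m=(\Pi_{n_m}-\Pi_{n_{m+1}})x$ are orthogonal, and
\[
 \Pi_kx=\Pi_{n_{m+1}}x+\Pi_kx_m,\qquad n_m\le k<n_{m+1}.
\]
By Lemma~\ref{lem:RM}, the first terms contribute $O(L\|x\|_2)$. By \eqref{eq:block} and Lemma~\ref{lem:basic}(iv), the second terms contribute at most a constant times $L(\sum_m\|x_m\|_2^2)^{1/2}\le L\|x\|_2$.
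\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
It suffices to consider $|k|\le n$, and then we may assume that $\widehat f$ is supported in $R_{-n}$. Choose $m\ge n$ so large that $2^{-m}R_{-n}\subset(-\frac14,\frac14)^d$. Let $\gamma^u$ be translation by $2^{-m}u$ on $\A$, and let $\Lambda$ be the given set multiplied by $2^{-m}$. Then $\mathcal F^{-1}(\1_{R_k}\widehat f\,)=\Pi_{k+m}f$, and Theorem~\ref{thm:main} applies.
\end{proof}

It remains to prove Proposition~\ref{prop:separated}. From now on $\Theta$, $k_0$ and $k_1$ are as in its statement, and the index of $T_k$ ranges over $[k_0,k_1]$.

\subsection{Splitting a martingale without stopping times}

In the commutative case, the next lemma is a form of the $L_2$ jump inequality; see \cite{PX88} and \cite[Section~3]{Bo}.

\begin{lemma}\label{lem:split}
Let $E_0,\dots,E_m$ be trace-preserving conditional expectations onto an increasing sequence of subalgebras of a semifinite algebra $\B$. Let $a\in L_2(\B)$ and $\sigma>0$. Then $E_ka=y_k+z_k$, where $y_k,z_k\in L_2(\B)$ and, with $y_{-1}=0$,
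\[
 \max_k\|z_k\|_\infty\le\sigma,\qquad\sum_{k=0}^m\|y_k-y_{k-1}\|_1\le\frac{2\|a\|_2^2}\sigma.
\]
\end{lemma}

\begin{proof}
Assume that $a\ne0$. In the Hilbert space $H=L_2(\B)^{m+1}$, let $\mathcal C$ be the convex set of all $y+z$, with $y,z\in H$, such that
\[
 \max_k\|z_k\|_\infty\le\frac\sigma2,\qquad\sum_k\|y_k-y_{k-1}\|_1\le\frac{\|a\|_2^2}\sigma.
\]
For $w\in H$ put $W_k=\sum_{l\ge k}w_l$, with $W_{m+1}=0$. Let $\alpha=\sum_k\|w_k\|_1$ and $\beta=\max_k\|W_k\|_\infty$; these numbers may be infinite. Since $\sum_k\langle y_k,w_k\rangle=\sum_k\langle y_k-y_{k-1},W_k\rangle$, we have
\begin{equation}\label{eq:support}
 \sup_{v\in\mathcal C}\Re\langle v,w\rangle=\frac\sigma2\,\alpha+\frac{\|a\|_2^2}\sigma\,\beta.
\end{equation}
Suppose that $\alpha$ and $\beta$ are finite. For $k\le l$ we have $\langle E_kw_k,E_lw_l\rangle=\langle E_kw_k,w_l\rangle$. Hence
\[
 \Big\|\sum_kE_kw_k\Big\|_2^2=\Re\sum_k\langle E_kw_k,W_k+W_{k+1}\rangle\le2\alpha\beta.
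\]
It follows that $|\sum_k\langle E_ka,w_k\rangle|\le\|a\|_2\sqrt{2\alpha\beta}$, which is at most the right side of \eqref{eq:support}. By the Hahn--Banach theorem, $(E_ka)_k$ belongs to the closure of $\mathcal C$.

Thus $(E_ka)_k$ differs from an element of $\mathcal C$ by a family $(r_k)$ with $\|r_k\|_2\le\eps$. Add $r_k\1_{[0,\sigma/2]}(|r_k|)$ to $z_k$. The rest of $r_k$ has $L_1$ norm at most $2\eps^2/\sigma$, and we add it to $y_k$. For small $\eps$ this gives the required splitting.
\end{proof}

\subsection{A substitute for chaining}

Let $\Omega=\{0,\dots,2^{k_1}-1\}^d$. Equip $\A=\ell_\infty(\Omega)\otimes\N$ with the trace
\[
 \varphi(g)=|\Omega|^{-1}\sum_{t\in\Omega}\tau(g(t)).
\]
Let $\E_k$ be the conditional expectation that averages over the dyadic cubes of side $2^k$. Write $\E=\E_{k_0}$ and $\A_0=\E(\A)$.

Enumerate $\Theta=\{\theta_j\}$ and put $\chi_j(t)=\e(\theta_j\cdot t)$. Let $\B$ be the algebra of $|\Theta|\times|\Theta|$ matrices over $\A_0$, with the trace $\operatorname{Tr}\otimes\varphi$. A \emph{row} is an element $h=\sum_je_{1j}\otimes h_j$, and we identify $hh^*$ with $\sum_jh_jh_j^*$. For a row $h$, define
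\[
 \Sigma h:=\sum_jh_j\chi_j.
\]
The map $\Sigma$ commutes with left multiplication by operators affiliated with $\A_0$. Summing a geometric series and using the separation of $\Theta$, we get $|\E(\chi_j\overline{\chi_l})|\le1/(2K)$ for $j\ne l$. On each cube of side $2^{k_0}$, the Gram matrix of the $\chi_j$ therefore has norm at most $2$. Consequently,
\begin{equation}\label{eq:bessel}
 \E\big((\Sigma h)(\Sigma h)^*\big)\le2hh^*,\qquad
 \|\Sigma h\|_2\le\sqrt2\,\|h\|_2,\qquad
 \|\Sigma h\|_\infty\le\sqrt K\,\|h\|_\infty,
\end{equation}
where the last bound is the Cauchy--Schwarz inequality.

The next lemma replaces the entropy argument. Its constant does not involve $K$.

\begin{lemma}\label{lem:chain}
Let $h_0,\dots,h_m$ be rows in $L_2(\B)$, let $h_{-1}=0$, and let $v\in\A$ be a contraction. Put $G_k=(\Sigma h_k)v$, and suppose that $\E(G_kG_k^*)\le\sigma^2$ for all $k$. Then
\[
 \|(G_k)\|_{2,c}^2\le3\sigma\sum_{k=0}^m\|h_k-h_{k-1}\|_1.
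\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Fix $k$ and put $\Delta=h_k-h_{k-1}$. By polar decomposition, $\Delta=\mu\rho$, where $\mu=(\Delta\Delta^*)^{1/4}\in L_2(\A_0)$, $\rho$ is a row, and
\[
 \|\mu\|_2^2=\|\rho\|_2^2=\|\Delta\|_1.
\]
Thus $G_k-G_{k-1}=\mu(\Sigma\rho)v$. Since $\mu\in L_2(\A_0)$, we have for every $l$
\[
 \|\mu G_l\|_2^2=\varphi\big(\mu^2\,\E(G_lG_l^*)\big)\le\sigma^2\|\mu\|_2^2.
\]
H\"older's inequality and \eqref{eq:bessel} now give
\[
 \|(G_k+G_{k-1})^*(G_k-G_{k-1})\|_1
 \le\|\mu(G_k+G_{k-1})\|_2\,\|\Sigma\rho\|_2
 \le2\sqrt2\,\sigma\|\Delta\|_1.
\]
Sum over $k$ and apply Lemma~\ref{lem:sobolev}.
\end{proof}

Combining the last two lemmas gives the decomposition from which both maximal inequalities will follow.

\begin{lemma}\label{lem:pieces}
Let $x\in L_2(\N)$ and $\beta>0$. Let $q\in\N$ be a projection such that $qM_k(x^*x)q\le\beta^2$ for all $k$. Then $(T_kx)q=\sum_{i\ge0}H_k^i$, where
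\[
 \|H_k^i\|_\infty\le3K^{3/2}2^{-i}\beta\qquad\text{and}\qquad\|(H_k^i)_k\|_{2,c}\lesssim\|x\|_2.
\]
\end{lemma}

\begin{proof}
For $t\in\Omega$, put $f(t)=\gamma^t(x)$ and $\tilde q(t)=\gamma^t(q)$. Let $a$ be the row with entries $a_j=\E(\overline{\chi_j}f)$. By \eqref{eq:bessel},
\[
 \|a\|_2^2=\varphi\big((\Sigma a)^*f\big)\le\sqrt2\,\|a\|_2\|f\|_2,
\]
so that $\|a\|_2\le\sqrt2\,\|x\|_2$.

Put $X_k=\Sigma(\E_ka)$, where $\E_k$ acts on each entry. If $D$ is the dyadic cube of side $2^k$ containing $t$, then
\begin{equation}\label{eq:Xk}
 X_k(t)=2^{-kd}\sum_{t'\in D}\Big(\sum_{\theta\in\Theta}\e\big(\theta\cdot(t-t')\big)\Big)\gamma^{t'}(x).
\end{equation}
The inner sum has modulus at most $K$. Hence $X_k(t)^*X_k(t)\le K^2\gamma^t(M_k(x^*x))$, and so
\begin{equation}\label{eq:top}
 \|X_k\tilde q\|_\infty\le K\beta.
\end{equation}

Let $\sigma_i=2^{-i}K\beta$ for $i\ge0$. Apply Lemma~\ref{lem:split} in $\B$ to $a$ and $\sigma_i$, listing the expectations in the order $\E_{k_1},\dots,\E_{k_0}$. We obtain $\E_ka=y_k^i+z_k^i$, where $\|z_k^i\|_\infty\le\sigma_i$ and the sum of the $L_1$ norms of the increments of $(y_k^i)_k$ is at most $4\|x\|_2^2/\sigma_i$. After multiplying on the left by $e_{11}$, we may assume that all these elements are rows. Define
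\begin{align*}
 G_k^0&:=(\Sigma y_k^0)\tilde q=X_k\tilde q-(\Sigma z_k^0)\tilde q,\\
 G_k^i&:=\big(\Sigma(y_k^i-y_k^{i-1})\big)\tilde q=\big(\Sigma(z_k^{i-1}-z_k^i)\big)\tilde q,\qquad i\ge1.
\end{align*}
The second expressions, together with \eqref{eq:bessel} and \eqref{eq:top}, show that
\[
 \|G_k^i\|_\infty\le3\sqrt K\sigma_i,\qquad
 \E\big(G_k^i(G_k^i)^*\big)\le18\sigma_i^2,\qquad
 X_k\tilde q=\sum_{i\ge0}G_k^i,
\]
where the series converges in operator norm. The first expressions allow us to apply Lemma~\ref{lem:chain}, which gives
\[
 \|(G_k^i)_k\|_{2,c}^2\lesssim\sigma_i\cdot\frac{\|x\|_2^2}{\sigma_i}=\|x\|_2^2.
\]

To return to $\N$, put $\Psi(g)=|\Omega|^{-1}\sum_{t\in\Omega}\gamma^{-t}(g(t))$. This map is positive, preserves the trace, contracts the operator norm, and satisfies $\Psi(g)^*\Psi(g)\le\Psi(g^*g)$. It therefore does not increase $\|\cdot\|_{2,c}$. By \eqref{eq:Xk},
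\[
 \Psi(X_k)=2^{-2kd}\sum_{\theta\in\Theta}\ \sum_{t,t'\in\{0,\dots,2^k-1\}^d}\e\big(\theta\cdot(t-t')\big)\gamma^{t'-t}(x)=T_kx.
\]
Since $\Psi(X_k\tilde q)=\Psi(X_k)q$, the operators $H_k^i=\Psi(G_k^i)$ have the required properties.
\end{proof}

\subsection{The one-sided weak type inequality}

We now prove the first half of Proposition~\ref{prop:separated}, namely
\begin{equation}\label{eq:weakT}
 \|(T_kx)_k\|_w\lesssim L\|x\|_2.
\end{equation}
Fix $\lambda>0$. By \eqref{eq:yeadon}, there is a projection $q$ with $\tau(1-q)\lesssim\lambda^{-2}\|x\|_2^2$ for which Lemma~\ref{lem:pieces} applies with $\beta=\lambda$. Let $I$ be the least integer with $3K^{3/2}2^{-I}\le1$. Then $I+1\lesssim L$ and
\[
 \Big\|\sum_{i>I}H_k^i\Big\|_\infty\le\lambda.
\]
By Lemma~\ref{lem:basic}(i), there is a positive $b$ with $\tau(b)\lesssim L^2\|x\|_2^2$ and $|\sum_{i\le I}H_k^i|^2\le b$ for all $k$. The projection $e=q\wedge\1_{[0,\lambda^2]}(b)$ satisfies
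\[
 \|(T_kx)e\|_\infty\le2\lambda\qquad\text{and}\qquad\tau(1-e)\lesssim L^2\lambda^{-2}\|x\|_2^2.
\]
This proves \eqref{eq:weakT}.

\subsection{The strong type inequality}

To finish the proof of Proposition~\ref{prop:separated}, we show that
\begin{equation}\label{eq:strongT}
 \|(T_kx)_k\|_{L_2(\N;\ell_\infty)}\lesssim L\|x\|_2.
\end{equation}
Fix the parameters
\[
 \Gamma=2^L=2K,\qquad\delta=\frac1{16L},\qquad\vartheta=8\delta,\qquad\frac1p=\frac12-\delta,\qquad\frac1{p'}=\frac12+\delta.
\]

\medskip\noindent\emph{Step 1: bounded elements.}
Let $y\in L_2(\N)\cap\N$. Apply Lemma~\ref{lem:pieces} with $q=1$ and $\beta=2^{d/2}\|y\|_\infty$. Since $1-2/p=2\delta$, Lemma~\ref{lem:basic}(i) gives
\[
 \|(T_ky)_k\|_{p,c}\lesssim\sum_{i\ge0}\big(K^{3/2}2^{-i}\|y\|_\infty\big)^{2\delta}\|y\|_2^{2/p}
 \lesssim L\|y\|_\infty^{2\delta}\|y\|_2^{2/p}.
\]
The family $((T_ky)^*)_k$ has the same form, with $-\Theta$ and $y^*$ in place of $\Theta$ and $y$, so it obeys the same bound. By Lemma~\ref{lem:basic}(ii),
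\begin{equation}\label{eq:restricted}
 \|(T_ky)_k\|_{L_p(\N;\ell_\infty)}\lesssim L\|y\|_\infty^{2\delta}\|y\|_2^{2/p}.
\end{equation}

\medskip\noindent\emph{Step 2: a majorant for each spectral layer.}
It suffices to prove \eqref{eq:strongT} for $x\ge0$. We treat the real parts of $T_kx$; the imaginary parts are handled in the same way. For $j\in\Z$ put
\[
 x_j=x\1_{(\Gamma^{j-1},\Gamma^j]}(x)\qquad\text{and}\qquad
 n_j(r)=\Gamma^{j(1-2/r)}\|x_j\|_2^{2/r},
\]
discarding those $j$ for which $x_j=0$. Note that $\log n_j(r)$ is an affine function of $1/r$. By \eqref{eq:restricted}, there is a positive $a_j$ with
\begin{equation}\label{eq:aj}
 \pm\Re T_kx_j\le a_j\quad\text{for all }k,\qquad\|a_j\|_p\lesssim L\,n_j(p).
\end{equation}

We also need a cruder majorant that is controlled in many norms. The operator $T_k$ is a linear combination of the $\gamma^u$ with $|u|<2^k$, and its coefficients have modulus at most $K2^{-kd}$. Hence
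\[
 \pm\Re T_kx_j\le KM_kx_j.
\]
By \eqref{eq:JX}, we have $M_kx_j\le g$ for all $k$, where
\[
 \|g\|_{4/3}\lesssim\|x_j\|_{4/3}\le\Gamma\,n_j(4/3).
\]
We also have $M_kx_j\le\mu:=2^d\Gamma^j$. The function $\psi(t)=2\mu t/(\mu+t)$ is operator monotone on $[0,\infty)$. It satisfies $\psi(t)\le2\min\{t,\mu\}$ everywhere and $\psi(t)\ge t$ on $[0,\mu]$. Therefore
\[
 M_kx_j\le\psi(M_kx_j)\le\psi(g).
\]
Put $g_j=K\psi(g)$. By H\"older's inequality between the exponents $4/3$ and $\infty$,
\begin{equation}\label{eq:gj}
 \pm\Re T_kx_j\le g_j\quad\text{for all }k,\qquad\|g_j\|_s\lesssim\Gamma^2n_j(s)\quad\text{for }4/3\le s\le\infty.
\end{equation}

Let $a_j'$ be the operator given by Lemma~\ref{lem:mean} for $a_j$, $g_j$ and $\vartheta$. Then $\pm\Re T_kx_j\le a_j'$ for all $k$. In part (ii) of that lemma, the choice $s=p$ gives $r=p$, and the choice $1/s=3/4-\delta$ gives $r=p'$. Since $\Gamma^{2\vartheta}=2$, the bounds \eqref{eq:aj} and \eqref{eq:gj} imply
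\begin{equation}\label{eq:ajprime}
 \|a_j'\|_p\lesssim L\,n_j(p)\qquad\text{and}\qquad\|a_j'\|_{p'}\lesssim L\,n_j(p').
\end{equation}

\medskip\noindent\emph{Step 3: summing the layers.}
Let $i\le j$. By \eqref{eq:ajprime} and the identity $\Gamma^{2\delta}=2^{1/8}$,
\begin{align*}
 \tau(a_i'a_j')\le\|a_i'\|_p\|a_j'\|_{p'}
 &\lesssim L^2\,\Gamma^{2\delta(i-j)}\|x_i\|_2^{2/p}\|x_j\|_2^{2/p'}\\
 &\le L^2\,2^{-(j-i)/8}\big(\|x_i\|_2^2+\|x_j\|_2^2\big).
\end{align*}
Summing over $i$ and $j$, we see that $a'=\sum_ja_j'$ converges in $L_2(\N)$ and that
\[
 \|a'\|_2^2\lesssim L^2\sum_j\|x_j\|_2^2=L^2\|x\|_2^2.
\]
Since $x=\sum_jx_j$ in $L_2(\N)$, we have $\pm\Re T_kx\le a'$ for all $k$. This proves \eqref{eq:strongT}. Together with \eqref{eq:weakT}, it completes the proof of Proposition~\ref{prop:separated}.\qed

\section{Almost uniform convergence from major arcs}\label{sec:criterion}

We now turn Theorem~\ref{thm:main} into a convergence criterion. Following \cite[Section~4.1]{HW}, we show that the tails tend to zero in a maximal norm. The hypotheses concern only scalar multipliers, and the sets of frequencies need no arithmetic structure.

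Let $(m_N)_{N\ge2}$ and $(c_s)_{s\ge0}$ be bounded Borel functions on $\T^d$. Let $\Lambda_s\subset\T^d$ be nonempty finite sets, and let $\nu\ge1$ be an integer. For $k\ge1$ put
\[
 \ell_k(\xi):=\sum_{s\ge0}c_s(\xi)\1_{\{\dist(\xi,\Lambda_s)\le2^{-\nu k}\}},\qquad
 \eps_k(\xi):=\max_{2^k\le N<2^{k+1}}|m_N(\xi)-\ell_k(\xi)|.
\]

\begin{proposition}\label{prop:criterion}
Suppose that, for some $C_0\ge1$,
\begin{align}
 \sum_{2^k\le N<2^{k+1}}\|m_{N+1}-m_N\|_\infty&\le C_0\qquad\text{for all }k\ge1,\label{eq:H1}\\
 \sum_{s\ge0}\big(\|c_s\|_\infty\log(2|\Lambda_s|)\big)^{2/3}&\le C_0,\label{eq:H2}\\
 \sum_{k\ge1}\eps_k(\xi)^{1/2}&\le C_0\qquad\text{for all }\xi\in\T^d.\label{eq:H3}
\end{align}
Let $x\in L_2(\N)$ and $y=\sum_s(c_s\1_{\Lambda_s})(\gamma)x$. Then
\[
 \|(m_N(\gamma)x)_{N\ge2}\|_\sharp\le C(d,C_0)\|x\|_2
 \qquad\text{and}\qquad
 \lim_{n\to\infty}\|(m_N(\gamma)x-y)_{N\ge n}\|_\sharp=0.
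\]
In particular, $m_N(\gamma)x\to y$ almost uniformly and in $L_2(\N)$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $C_0$.

\medskip\noindent\emph{Step 1: the major arcs.}
Write $x_s=c_s(\gamma)x$, $\Pi_k^s=\Pi_k^{\Lambda_s}$ and $\Pi_\infty^s=\1_{\Lambda_s}(\gamma)$. For $k\ge n$,
\[
 \ell_k(\gamma)x-y=\sum_s\Pi_{\nu k}^s\,(\Pi_{\nu n}^s-\Pi_\infty^s)x_s.
\]
Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(iii) give
\begin{equation}\label{eq:maintail}
 \|(\ell_k(\gamma)x-y)_{k\ge n}\|_\sharp^{2/3}
 \lesssim\sum_s\Big(\log(2|\Lambda_s|)\,\|(\Pi_{\nu n}^s-\Pi_\infty^s)x_s\|_2\Big)^{2/3}.
\end{equation}
By \eqref{eq:H2}, the right side is $O(\|x\|_2^{2/3})$. Since $\Pi_k^s\to\Pi_\infty^s$ strongly as $k\to\infty$, it tends to zero by dominated convergence.

\medskip\noindent\emph{Step 2: the errors.}
For $2^k\le N<2^{k+1}$ put $r_N=(m_N-\ell_k)(\gamma)$. By \eqref{eq:H3}, we have $\eps_k\le C_0^2$. For $i\ge0$, let $x_{k,i}$ be the spectral projection of $x$ onto the set
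\[
 \{\xi:\ 2^{-i-1}C_0^2<\eps_k(\xi)\le2^{-i}C_0^2\}.
\]
For $N$ in this dyadic block we have $r_Nx=\sum_ir_Nx_{k,i}$ and $\|r_Nx_{k,i}\|_2\lesssim2^{-i}\|x_{k,i}\|_2$. By \eqref{eq:H1}, the $L_2$ norms of the increments of $N\mapsto r_Nx_{k,i}$ over the block have sum $O(\|x_{k,i}\|_2)$. Lemma~\ref{lem:sobolev} and H\"older's inequality therefore give
\[
 \|(r_Nx_{k,i})_{2^k\le N<2^{k+1}}\|_{2,c}\lesssim2^{-i/2}\|x_{k,i}\|_2.
\]
The same bound holds for the adjoints. Summing over $i$ and using Lemma~\ref{lem:basic}(i) and (ii), we obtain
\[
 \|(r_Nx)_{2^k\le N<2^{k+1}}\|_\sharp^2
 \lesssim\Big(\sum_i2^{-i/2}\|x_{k,i}\|_2\Big)^2
 \lesssim\sum_i2^{-i/2}\|x_{k,i}\|_2^2
 \lesssim\|\eps_k^{1/4}(\gamma)x\|_2^2.
\]
By Lemma~\ref{lem:basic}(iv),
\begin{equation}\label{eq:errortail}
 \|(r_Nx)_{N\ge2^n}\|_\sharp^2\lesssim\sum_{k\ge n}\|\eps_k^{1/4}(\gamma)x\|_2^2.
\end{equation}
The spectral theorem and \eqref{eq:H3} show that the right side is the tail of a series with sum at most $C_0\|x\|_2^2$.

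\medskip\noindent\emph{Step 3: conclusion.}
Together, \eqref{eq:maintail} and \eqref{eq:errortail} show that the tails of $(m_N(\gamma)x-y)_N$ tend to zero in $\|\cdot\|_\sharp$. With $n=1$ they also give the maximal inequality, because $\|y\|_2\lesssim\|x\|_2$. Almost uniform convergence follows from Lemma~\ref{lem:basic}(vi).
\end{proof}

\section{Averages along polynomials and primes}\label{sec:arith}

We now prove Theorem~\ref{thm:au}. Here $d=1$, the notation is that of Section~\ref{subsec:sums}, and constants may depend on $P$. On $L_2(\N)$ we have $A_N=m_N(\gamma)$.

\subsection{The case $p=2$}

We check the hypotheses of Proposition~\ref{prop:criterion}. First,
\[
 \|m_{N+1}-m_N\|_\infty\le\frac{2(|S_{N+1}|-|S_N|)}{|S_{N+1}|}.
\]
Since $|S_{2N}|\lesssim|S_N|$, by Chebyshev's estimates in the case of the primes, this gives \eqref{eq:H1}.

Let $\Lambda_s\subset\T$ be the set of reduced fractions with denominator in $[2^s,2^{s+1})$. Let $\theta_s(\xi)$ be a point of $\Lambda_s$ nearest to $\xi$, with ties broken by a fixed ordering, and put $c_s(\xi)=G(\theta_s(\xi))$. Then $|\Lambda_s|\le4^{s+1}$, and $\|c_s\|_\infty\lesssim2^{-\delta s}$ by Lemma~\ref{lem:circle}(i). Thus \eqref{eq:H2} holds.

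For \eqref{eq:H3}, put $\omega(t)=\min\{t,t^{-1/\nu}\}$. We claim that
\begin{equation}\label{eq:claim}
 \eps_k(\xi)\lesssim k^{-3}+\sum_{s\ge0}2^{-\delta s}\,\omega\big(2^{\nu k}\dist(\xi,\Lambda_s)\big).
\end{equation}
This suffices, because $\sum_k\omega(2^{\nu k}t)^{1/2}\lesssim1$ uniformly in $t\ge0$.

Fix $B\ge\max\{B_0,3/\delta\}$. Let $2^k\le N<2^{k+1}$ and $Q=(\log N)^B$. Since $m_N$ and $\ell_k$ are uniformly bounded, we may assume that $k$ is so large that
\[
 Q\ge2^\nu\qquad\text{and}\qquad8Q^3<N^\nu.
\]
The terms of $\ell_k(\xi)$ for which $\theta_s(\xi)$ has denominator greater than $Q$ contribute $O(Q^{-\delta})=O(k^{-3})$ in total. Each of the remaining terms vanishes unless $|\xi-\theta_s(\xi)|\le2^{-\nu k}$, and $2^{-\nu k}\le QN^{-\nu}$.

Suppose first that no fraction with denominator at most $Q$ lies within $QN^{-\nu}$ of $\xi$. Then all the remaining terms vanish, and $|m_N(\xi)|\lesssim k^{-3}$ by Lemma~\ref{lem:circle}(iii).

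Otherwise, let $\theta\in\Lambda_s$ be such a fraction, and write $\xi=\theta+\eta$. Distinct fractions with denominators at most $2Q$ are at distance at least $1/(4Q^2)>2QN^{-\nu}$. Hence $\theta$ is unique and equals $\theta_s(\xi)$. The remaining terms of $\ell_k(\xi)$ thus add up to $G(\theta)\1_{\{|\eta|\le2^{-\nu k}\}}$. By Lemma~\ref{lem:circle}(i), (ii) and (iv),
\[
 |m_N(\xi)-\ell_k(\xi)|
 \lesssim k^{-3}+|G(\theta)|\,\big|I_N(\eta)-\1_{\{|\eta|\le2^{-\nu k}\}}\big|
 \lesssim k^{-3}+2^{-\delta s}\omega(2^{\nu k}|\eta|).
\]
This proves \eqref{eq:claim}. Proposition~\ref{prop:criterion} now gives the weak type inequality in Theorem~\ref{thm:au}, as well as a.u.\ and norm convergence for every $x\in L_2(\N)$.

\subsection{The case $2<p<\infty$}

For $x\in L_2(\N)\cap\N$, the averages converge in $L_2(\N)$ and are bounded in $\N$, so they converge in $L_p(\N)$. These elements are dense in $L_p(\N)$, and each $A_N$ is a contraction. Hence, for every $x\in L_p(\N)$, the averages $A_Nx$ converge in norm to some $y\in L_p(\N)$.

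Fix such an $x$ and let $\eps>0$. For $i\ge1$, the element $x_i=x\1_{(2^{-i},\infty)}(|x|)$ belongs to $L_2(\N)$, and $\|x-x_i\|_\infty\le2^{-i}$. By the case $p=2$, there is a projection $e_i$ with $\tau(1-e_i)\le2^{-i}\eps$ and
\[
 \|(A_Nx_i-A_{N'}x_i)e_i\|_\infty\longrightarrow0\qquad\text{as }N,N'\to\infty.
\]
Put $e=\bigwedge_ie_i$. Then $\tau(1-e)\le\eps$, and for every $i$,
\[
 \limsup_{N,N'\to\infty}\|(A_Nx-A_{N'}x)e\|_\infty\le2^{1-i}.
\]
The left side is therefore zero. Balls of $\N$ are closed under convergence in $L_p(\N)$, so we may let $N'\to\infty$ to obtain $\|(A_Nx-y)e\|_\infty\to0$. This completes the proof of Theorem~\ref{thm:au}.\qed

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. 69 (1989), 5--45.

\bibitem{BKO} J. Bourgain, S. Kostyukovsky and A. Olevskii, \emph{A remark on a maximal operator for Fourier multipliers}, Real Anal. Exchange 26 (2000/01), 901--904.

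\bibitem{BM} Z. Buczolich and R. D. Mauldin, \emph{Divergent square averages}, Ann. of Math. 171 (2010), 1479--1530.

\bibitem{CR} L. Cadilhac and \'E. Ricard, \emph{Revisiting the Marcinkiewicz theorem for noncommutative maximal functions}, Publ. Mat. (2025).

\bibitem{CHW} C. Chen, G. Hong and L. Wang, \emph{A noncommutative maximal inequality for ergodic averages along arithmetic sets}, arXiv:2408.04374.

\bibitem{DJ} A. Defant and M. Junge, \emph{Maximal theorems of Menchoff--Rademacher type in non-commutative $L_q$-spaces}, J. Funct. Anal. 206 (2004), 322--355.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{Breaking the duality in the return times theorem}, Duke Math. J. 143 (2008), 281--355.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem{HLRW} G. Hong, W. Li, \'E. Ricard and L. Wang, \emph{Noncommutative maximal inequalities for polynomial ergodic averages}, arXiv:2610.06455.

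\bibitem{HLW} G. Hong, B. Liao and S. Wang, \emph{Noncommutative maximal ergodic inequalities associated with doubling conditions}, Duke Math. J. 170 (2021), 205--246.

\bibitem{HR} G. Hong and \'E. Ricard, \emph{Failure of almost uniformly convergence for noncommutative martingales}, Probab. Theory Related Fields (2026).

\bibitem{HW} G. Hong and L. Wang, \emph{Pointwise convergence of noncommutative ergodic averages along the primes}, arXiv:2608.30339.

\bibitem{Hua} L.-K. Hua, \emph{Additive theory of prime numbers}, Transl. Math. Monogr. 13, Amer. Math. Soc., 1965.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. 20 (2007), 385--439.

\bibitem{KA} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980), 205--224.

\bibitem{La} E. C. Lance, \emph{Ergodic theorems for convex sets and operator algebras}, Invent. Math. 37 (1976), 201--214.

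\bibitem{LaV} P. LaVictoire, \emph{Universally $L^1$-bad arithmetic sequences}, J. Anal. Math. 113 (2011), 241--263.

\bibitem{Nair} R. Nair, \emph{On polynomials in primes and J. Bourgain's circle method approach to ergodic theorems}, Ergodic Theory Dynam. Systems 11 (1991), 485--499.

\bibitem{NOT} F. Nazarov, R. Oberlin and C. Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. 17 (2010), 529--545.

\bibitem{PX88} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988), 497--514.

\bibitem{PX03} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{Ye} F. J. Yeadon, \emph{Ergodic theorems for semifinite von Neumann algebras. I}, J. London Math. Soc. 16 (1977), 326--332.

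\end{thebibliography}
\end{document}
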